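\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\title{A short proof of sublogarithmic fluctuations for internal DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In internal diffusion limited aggregation, random walks leave the origin of $\Z^d$ one after another, and each occupies the first vacant site it meets. Asselah and Gaudilli\`ere, and independently Jerison, Levine and Sheffield, proved that for $d\ge3$ the inner and outer errors of the cluster are at most of order $\sqrt{\log(\mathrm{radius})}$. We give a short, self-contained proof. One product martingale bounds both the inner error and the number of walks that come near a given outer site. These walks are then let through shells of unit width, and two telescoping sums show that they are unlikely to reach the site. The argument also gives the logarithmic bound in dimension two.
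\end{abstract}

\section{Introduction}

This note gives a new proof of the theorem of \cite{AG2} and \cite{JLS2} on the fluctuations of internal diffusion limited aggregation (internal DLA). Let $S_1,S_2,\dots$ be independent simple random walks on $\Z^d$ issued from the origin, and let $A(0)=\varnothing$. The cluster $A(i)$ consists of $A(i-1)$ and of the first site outside $A(i-1)$ visited by $S_i$. As in \cite{AG2}, whose notation we adopt, the walks are called \emph{explorers}, and an explorer \emph{settles} on the site that it adds.

Write $\B(x,r)=\{y\in\Z^d:\|y-x\|<r\}$, with the Euclidean norm, and $N=|\B(0,n)|$. The inner and outer errors are
\[
\delta_I(n)=n-\sup\{r\ge0:\B(0,r)\subset A(N)\},\qquad
\delta_O(n)=\inf\{r\ge0:A(N)\subset\B(0,r)\}-n .
\]
Throughout, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line, and ``large'' means larger than such a constant. We assume $d\ge3$, except in Appendix~\ref{app-two}.

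\begin{proposition}\label{main}
For $1\le k\le n$,
\begin{equation}\label{tail}
P\big(\max\{\delta_I(n),\delta_O(n)\}>k\big)\le Cn^de^{-ck^2}.
\end{equation}
Consequently, there is a constant $K_d$ such that, almost surely,
\begin{equation}\label{as}
\limsup_{n\to\infty}\frac{\delta_I(n)}{\sqrt{\log n}}\le K_d
\quad\text{and}\quad
\limsup_{n\to\infty}\frac{\delta_O(n)}{\sqrt{\log n}}\le K_d .
\end{equation}
\end{proposition}

\begin{remark}\label{rem-history}
The spherical shape is due to Lawler, Bramson and Griffeath \cite{LBG}, and the first subdiffusive bound to Lawler \cite{L95}. The order in \eqref{as} is optimal \cite{AG3}. For $d=2$ the known bound has $\log n$ in place of $\sqrt{\log n}$ \cite{JLS1,AG2}, and we recover it in Appendix~\ref{app-two}.

The proof of \eqref{as} in \cite{AG2} uses tiles, a covering lemma, and a coupling with the flashing process of \cite{AG1}. The proof in \cite{JLS2} runs Brownian motions on the grid, controls quadratic variations, and improves the two errors alternately in an iteration. Both also need the thin tentacle lemma of \cite{JLS1}. We follow the plan of \cite{AG2}, in which the inner bound comes first and feeds the outer bound, but we use none of these tools. In particular we prove the tentacle estimate that we need. The only result quoted for $d\ge3$ is the asymptotic expansion \eqref{green} of Green's function.
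\end{remark}

The proof rests on three lemmas. For $U\subset\Z^d$, let $\eta_U(x)$ be the number of explorers that end at $x$ when each of the $N$ explorers is stopped as soon as it settles or is outside $U$. All the $\eta_U$ are built on one probability space in Section~\ref{sec-abelian}. The first lemma is an identity.

\begin{lemma}\label{lem-product}
If $U$ is finite and $\psi:\Z^d\to(0,\infty)$ is harmonic on $U$, then
\[
E\Big[\prod_x\psi(x)^{\eta_U(x)}\Big]=\psi(0)^N .
\]
\end{lemma}

\begin{remark}
We take for $h$ the Green's function of a ball, with pole at $z$. The choice $\psi=1-\lambda h$ shows that an inner site $z$ is occupied. The choice $\psi=1+\lambda h$ shows that few explorers come near an outer site $z$. Lemma~\ref{lem-product} is a multiplicative form of the martingales of \cite{JLS1,JLS2}, and our $h$ is, up to normalization, the test function of \cite{JLS2}. The lemma plays the role of the ratio of Laplace transforms by which \cite{AG1,AG2} sharpen the comparison of \cite{LBG}.
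\end{remark}

The second lemma says that a small number of explorers is unlikely to reach the center of a ball. It is a version of the thin tentacle lemma \cite[Lemma~A]{JLS1}.

\begin{lemma}\label{lem-tentacle}
There is $\beta>0$, depending only on $d$, with the following property. Let $R$ be a positive even integer, $V$ a finite set, and $z\notin V$ a site with $\|z\|\ge R$. Let $m(z)$ be the number of explorers that $\eta_{V\setminus\B(z,R)}$ places in $\B(z,R)$. Then
\[
P\big(m(z)\le\beta R^d,\ \eta_V(z)\ge1\big)\le Ce^{-cR^2}.
\]
\end{lemma}

We derive it from an estimate for one walk and one shell of unit width. Here $H(\Lambda)\in[0,\infty]$ is the hitting time of $\Lambda$.

\begin{lemma}\label{lem-shell}
There is $c_0\in(0,1]$, depending only on $d$, with the following property. Let $j\ge2$ and $\Sigma=\B(0,j)\setminus\B(0,j-1)$. If $1\le a\le c_0j^{d-1}$, and $T\subset\Sigma$ has at most $a$ sites, then for all $x\in\Sigma$,
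\[
P_x\big(H(\B(0,j-1))<H(\Sigma\setminus T)\big)\le1-c_0a^{-1/(d-1)} .
\]
\end{lemma}

\begin{remark}
The earlier proofs of the tentacle lemma use shells whose widths are adapted to the cluster. They are in \cite{JLS1} and in \cite{AG2}, the latter being corrected and completed in \cite{AG4}. Counting explorers shell by shell goes back to \cite{LBG}, and releasing them in waves to \cite{L95}; see also \cite{DLYY}. What seems to be new here is that shells of unit width give the sharp exponent. At least a quarter of the $R$ shells must stop abnormally few explorers, and by Lemma~\ref{lem-shell} each of these costs a factor $e^{-cR}$.
\end{remark}

Section~\ref{sec-pre} proves Lemma~\ref{lem-product} and two facts about Green's function. Sections~\ref{sec-inner} and~\ref{sec-outer} treat the inner and the outer error. Lemmas~\ref{lem-shell} and~\ref{lem-tentacle} are proved in Appendices~\ref{app-shell} and~\ref{app-tentacle}.

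\section{Prerequisites}\label{sec-pre}

\subsection{Notation}

Let $\partial U$ be the set of sites outside $U$ with a neighbor in $U$, and let $\tau$ be the exit time from $U$ of a simple random walk $S$. Green's function $G_U(x,y)$ is the mean number of visits to $y$ before $\tau$, starting from $x$. It is symmetric, it vanishes unless $x,y\in U$, and as a function of $x$ it is harmonic on $U\setminus\{y\}$. With $\omega_d$ the volume of the unit ball, $g(x)=G_{\Z^d}(0,x)$ satisfies \cite[Theorem~4.3.1]{LL}
\begin{equation}\label{green}
g(x)=\gamma_d\|x\|^{2-d}+O(\|x\|^{-d}),\qquad \gamma_d=\frac{2}{(d-2)\omega_d}.
\end{equation}
In particular $g(x)$ is comparable to $(1+\|x\|)^{2-d}$. For finite $U$ and $x\in U$, optional stopping gives
\begin{equation}\label{stopping}
G_U(x,y)=g(x-y)-E_x[g(S(\tau)-y)],\qquad
\sum_yG_U(x,y)=E_x\big[\|S(\tau)\|^2\big]-\|x\|^2 .
\end{equation}
For $x\ne0$, let $x^+$ be a neighbor of $x$ of maximal norm. Then
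\begin{equation}\label{outward}
\|x^+\|-\|x\|\ \ge\ (x^+-x)\cdot\frac{x}{\|x\|}\ \ge\ d^{-1/2}.
\end{equation}

\subsection{On the abelian property}\label{sec-abelian}

We use the construction of Diaconis and Fulton \cite{DF}. Each site carries an infinite stack of instructions, all independent, and each instruction points to a uniform neighbor. Initially the $N$ explorers are at the origin. A \emph{move in $U$} takes an explorer from a site of $U$ that holds at least two, and displaces it by the first unused instruction of that site. A sequence of moves in $U$ is \emph{complete} if it leaves at most one explorer on each site of $U$. Running the explorers one after another almost surely gives a finite complete sequence, with outcome $\eta_U$. For $U=\Z^d$, the occupied sites form $A(N)$.

All complete sequences have the same outcome. Indeed, let one of them use $u(x)$ instructions at each $x$. Suppose that another sequence of moves in $U$ is about to exceed $u$ for the first time, at a site $x$. This site has emitted as many explorers as in the complete sequence and has received no more. It thus holds at most one, and the move is not allowed. By symmetry, two complete sequences use the same instructions.

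Therefore, for $U\subset V$, we may obtain $\eta_V$ by making further moves from $\eta_U$, and \emph{a site occupied in $\eta_U$ is occupied in $\eta_V$}. As long as moves are selected on the basis of the past, each one is a fresh random walk step.

\begin{proof}[Proof of Lemma~\ref{lem-product}]
Consider the product of the values of $\psi$ at the current positions of the $N$ explorers. A move replaces one factor $\psi(x)$, with $x\in U$, by the value of $\psi$ at a uniform neighbor of $x$. The product is thus a bounded martingale, and it starts from $\psi(0)^N$.
\end{proof}

\subsection{On Green's function near a sphere}

The next bound is proved by a standard barrier argument; compare \cite{JLS2}.

\begin{lemma}\label{lem-decay}
Let $U$ be a ball $\B(z,r)$ or its complement in $\Z^d$. Let $x\in U$ be within distance $k\ge1$ of the bounding sphere. If $y\in U$ and $0\le s\le\min\{\|x-y\|,2r\}$, then
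\[
G_U(x,y)\le Ck(1+s)^{1-d}.
\]
\end{lemma}

\begin{proof}
Fix a large constant $C_1$. If $s\le C_1k$, it is enough to use $G_U(x,y)\le g(x-y)\le C(1+s)^{2-d}$.

Otherwise let $t=s/8$. Take the open Euclidean ball of radius $t+1+\sqrt d\le r$ that is tangent to the sphere at the point nearest to $x$, on the side opposite to $U$. Let $w$ be a site nearest to its center. Then $\B(w,t+1)$ misses $U$, and $\|x-w\|\le t+Ck<2t$. Set
\[
W=U\cap\B(w,2t),\qquad \varphi(u)=\gamma_d(t-1)^{2-d}-g(u-w).
\]
The function $\varphi$ is harmonic on $W$. By \eqref{green}, it is nonnegative on $\partial W$, and at least $ct^{2-d}$ on $\partial W\cap U$, where $\|u-w\|\ge2t$. All sites of $W\cup\partial W$ are at distance at least $3t$ from $y$. Hence $G_U(\cdot,y)$ is harmonic on $W$, is at most $Ct^{2-d}$ on $\partial W\cap U$, and vanishes on the rest of $\partial W$. The maximum principle and \eqref{green} give $G_U(x,y)\le C\varphi(x)\le Ckt^{1-d}$.
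\end{proof}

In particular, let $h=G_{\B(0,r)}(\cdot,z)$ and $k=r-\|z\|\ge1$. Since $2(d-1)>d$, we have
\begin{equation}\label{h-bounds}
h\le g(0),\qquad h(y)\le Ck(1+\|y-z\|)^{1-d},\qquad \sum_yh(y)^2\le Ck^2 .
\end{equation}

\subsection{On the mean value property}

Estimates of the following kind appear in \cite{L95,AG1}. The function $\Gamma$ in the proof is the one used for the divisible sandpile in \cite{LP}.

\begin{lemma}\label{lem-mean}
Let $r$ be large and $B=\B(0,r)$.
\begin{enumerate}
\item[(i)] For $x\in B$,
\[
v(x):=\omega_dr^dG_B(0,x)-\sum_yG_B(y,x)\ge(r-\|x\|)^2-C.
\]
\item[(ii)] If $h\ge0$ is harmonic on $B$, then $\sum_{y\in B}h(y)\ge(\omega_dr^d-Cr^{d-1})\,h(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
\Gamma(x)=\omega_dr^dg(x)+\|x\|^2,\qquad F(t)=\frac{2}{d-2}\,r^dt^{2-d}+t^2 .
\]
By \eqref{stopping}, $v(x)=\Gamma(x)-E_x[\Gamma(S(\tau))]$. By \eqref{green}, $\Gamma(x)=F(\|x\|)+O((r/\|x\|)^d)$. Now $F'(r)=0$ and $F''(t)=2(d-1)(r/t)^d+2$. Thus $\Gamma=F(r)+O(1)$ within distance $1$ of the sphere, and
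\begin{equation}\label{v}
v(x)=\Gamma(x)-F(r)+O(1),\qquad x\in B.
\end{equation}

(i) Fix a constant $b>0$ so small that $\Gamma(x)\ge4r^2$ for $\|x\|\le br$. As $F(r)\le3r^2$, the claim holds for these $x$. For $\|x\|>br$, we have $\Gamma(x)\ge F(\|x\|)-C\ge F(r)+(r-\|x\|)^2-C$, because $F''\ge2$.

(ii) Let $x\in B$ have a neighbor outside $B$. Then $v(x)\le C$ by \eqref{v}, and $x^+\notin B$. For a walk started at $x$, \eqref{green} and \eqref{outward} show that $g(x)-g(S(\tau))$ is always at least $-Cr^{-d}$, and is at least $cr^{1-d}$ if the first step goes to $x^+$. Hence $G_B(0,x)\ge cr^{1-d}$ by \eqref{stopping}, and so $v(x)\le Cr^{d-1}G_B(0,x)$.

For $x\in B$, let $f(x)$ be $1/(2d)$ times the sum of $h$ over the neighbors of $x$ outside $B$. Decomposing on the last step gives $h(y)=E_y[h(S(\tau))]=\sum_xG_B(y,x)f(x)$ for $y\in B$. Therefore
\[
\omega_dr^dh(0)-\sum_{y\in B}h(y)=\sum_xv(x)f(x)\le Cr^{d-1}\sum_xG_B(0,x)f(x)=Cr^{d-1}h(0).\qedhere
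\]
\end{proof}

\section{Inner error}\label{sec-inner}

Let $n$ be large, define $\rho$ by $\omega_d\rho^d=N$, and set $D=\B(0,\rho)$. Placing a unit cube at each site of $\B(0,n)$ shows that $|\rho-n|\le\sqrt d/2$.

Fix $z\in D$ with $k=\rho-\|z\|\ge1$. Let $h=G_D(\cdot,z)$ and $\psi=1-\lambda h$, where $0<\lambda\le1/(2g(0))$. Then $\psi$ is harmonic on $D\setminus\{z\}$, takes values in $[1/2,1]$, and equals $1$ outside $D$. If $\eta_D(z)=0$, then $\eta_{D\setminus\{z\}}$ leaves $z$ empty, and so has at most one explorer on each site of $D$. Lemma~\ref{lem-product}, with $U=D\setminus\{z\}$, thus gives
\[
P(\eta_D(z)=0)\prod_{y\in D}\psi(y)\le\psi(0)^N .
\]
We use $-u-u^2\le\log(1-u)\le-u$ on $[0,1/2]$, then Lemma~\ref{lem-mean}(i) and \eqref{h-bounds}:
\begin{equation}\label{hole}
\begin{split}
P(\eta_D(z)=0)&\le\exp\Big(-\lambda\Big(Nh(0)-\sum_yh(y)\Big)+\lambda^2\sum_yh(y)^2\Big)\\
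&\le\exp\big(-\lambda(k^2-C)+C\lambda^2k^2\big).
\end{split}
\end{equation}
When $\lambda$ is a small constant, this is at most $Ce^{-ck^2}$. (A bound of this form for a single site is stated in \cite{AG3}.) Let $\I(\ell)$ be the event that $\eta_D$ occupies every site of $\B(0,\rho-\ell)$. Summing over $z$, we obtain
\begin{equation}\label{inner}
P(\I(\ell)^c)\le Cn^de^{-c\ell^2},\qquad \ell\ge1 .
\end{equation}

\section{Outer error}\label{sec-outer}

Let $R\le n/2$ be a large even integer, and let $V=\B(0,\rho+R)$. We show that $\eta_V$ is unlikely to place any explorer on $\partial V$.

\subsection{Few explorers come near a given site}

Fix $z\in\partial V$, and take $\beta$ and $m(z)$ as in Lemma~\ref{lem-tentacle}. We claim that there is a constant $\theta\in(0,1)$ such that, with $\ell=\theta R$,
\begin{equation}\label{few}
P\big(\I(\ell),\ m(z)>\beta R^d\big)\le e^{-cR^2}.
\end{equation}

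Let $h=G_{\B(0,\|z\|+2R)}(\cdot,z)$, which is harmonic on $V$. By \eqref{h-bounds}, $h(0)\le CR\rho^{1-d}$ and $\sum_yh(y)^2\le CR^2$. The exit point of $\B(0,\|z\|+2R)$ is at distance at least $2R$ from $z$, so \eqref{green} and \eqref{stopping} give $h\ge cR^{2-d}$ on $\B(z,R)$. Also, for $1\le\ell\le R$, Lemma~\ref{lem-mean}(ii) with $r=\rho-\ell$ gives
\begin{equation}\label{deficit}
Nh(0)-\sum_{y\in\B(0,\rho-\ell)}h(y)\le C\ell\rho^{d-1}h(0)\le C\ell R .
\end{equation}

Take $U=V\setminus\B(z,R)$, which contains $D$, and $\psi=1+\lambda h\ge1$, with $0<\lambda\le1/(2g(0))$. On the event in \eqref{few}, the configuration $\eta_U$ occupies all of $\B(0,\rho-\ell)$, and has more than $\beta R^d$ further explorers in $\B(z,R)$. Since $\log(1+u)\ge u-u^2\ge u/2$ on $[0,1/2]$, on that event
\[
\sum_x\eta_U(x)\log\psi(x)\ \ge\ \lambda\sum_{y\in\B(0,\rho-\ell)}h(y)-C\lambda^2R^2+c\lambda\beta R^2 .
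\]
Moreover $\psi(0)^N\le e^{\lambda Nh(0)}$. By Lemma~\ref{lem-product}, Markov's inequality and \eqref{deficit}, the probability in \eqref{few} is at most
\begin{equation}\label{few2}
\exp\big(-\lambda R^2(c\beta-C\theta-C\lambda)\big).
\end{equation}
Choosing $\theta$ and $\lambda$ small proves \eqref{few}.

\subsection{Proof of Proposition~\ref{main}}

Add \eqref{inner} to the sum over $z\in\partial V$ of \eqref{few} and of the bound in Lemma~\ref{lem-tentacle}. Outside an event of probability at most $Cn^de^{-cR^2}$, the event $\I(\ell)$ holds and $\eta_V$ vanishes on $\partial V$. No further move is then possible, so $\eta_V=\eta_{\Z^d}$ and
\[
\B(0,\rho-R)\subset A(N)\subset\B(0,\rho+R).
\]
For large $k\le n$, we obtain \eqref{tail} by taking for $R$ the largest even integer not exceeding $k/2$. For bounded $k$, it suffices to increase $C$.

Finally, take $k=K_d\sqrt{\log n}$ with $cK_d^2>d+1$. The Borel--Cantelli lemma gives \eqref{as} along the integers. Real $n$ follow, since $\delta_I(n)\le\delta_I(\lfloor n\rfloor)+1$ and $\delta_O(n)\le\delta_O(\lceil n\rceil)+1$. \qed

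\appendix

\section{Proof of Lemma~\ref{lem-shell}}\label{app-shell}

We let the walk first move away from the shell, so that it forgets where $T$ is. Let $s=(C_2a)^{1/(d-1)}$, with $C_2\ge1$ a constant chosen below. If $c_0\le1/C_2$, then $1\le s\le j$.

The process $X_t=(S(t)-x)\cdot x/\|x\|$ is a martingale with steps at most $1$ in absolute value, and $\|S(t)\|\ge j-1+X_t$. By \eqref{outward}, $X_1\ge d^{-1/2}$ with probability at least $1/(2d)$. Given this, optional stopping shows that $X$ reaches $[s+2,\infty)$ before becoming negative with probability at least $d^{-1/2}/(s+3)$. So, with probability at least $c/s$, the walk reaches a site $y$ with $\|y\|\ge j+s+1$ without entering $\B(0,j-1)$.

Let $U$ be the complement of $\B(0,j)$. The walk from $y$ first enters $\B(0,j)$ at a given site $w$ with probability
\[
\frac1{2d}\sum_{u\in U:\ \|u-w\|=1}G_U(u,y)\le Cs^{1-d},
\]
by Lemma~\ref{lem-decay} with $k=1$. (This is an exterior analogue of \cite[Lemma~5]{LBG}.) It therefore enters through $T$ with probability at most $Cas^{1-d}=C/C_2$, which is at most $1/2$ for a suitable $C_2$. Otherwise it enters through $\Sigma\setminus T$, or never enters. Hence the event in the lemma fails with probability at least $c/(2s)$, and this exceeds $c_0a^{-1/(d-1)}$ when $c_0$ is small. \qed

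\section{Proof of Lemma~\ref{lem-tentacle}}\label{app-tentacle}

For $1\le j\le R$, let $U_j=V\setminus\B(z,j)$, and let $m_j$ be the number of explorers that $\eta_{U_j}$ places in $\B(z,j)$. Thus $m_R=m(z)$ and $m_1=\eta_V(z)$. We pass from $\eta_{U_R}$ to $\eta_{U_1}$ in waves, wave $j$ leading from $\eta_{U_j}$ to $\eta_{U_{j-1}}$.

\subsection{One wave}

When wave $j$ begins, $m_j$ explorers wait on the shell $\Sigma_j=\B(z,j)\setminus\B(z,j-1)$, on which nobody has yet settled. Release them one at a time, each walking until it settles or is outside $U_{j-1}$. Call an explorer \emph{lost} if it ends outside $\B(z,j-1)$. The number lost is $L_j=m_j-m_{j-1}$. The first explorer stays where it is, either because it settles or because it is outside $V$. Hence
\begin{equation}\label{one}
L_j\ge1\quad\text{whenever } m_j\ge1 .
\end{equation}

Let $1\le a\le c_0j^{d-1}$, and suppose that at most $a$ explorers have been lost so far in this wave. The set $T$ of sites of $\Sigma_j$ on which an explorer has settled then has at most $a$ elements. The next explorer cannot go beyond a site of $\Sigma_j\setminus T$. By Lemma~\ref{lem-shell}, it is lost with conditional probability at least $p=c_0a^{-1/(d-1)}$. Comparing with a binomial variable $Y$ of parameters $m_j$ and $p$, we get
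\begin{equation}\label{binomial}
P(L_j\le a\mid\text{earlier waves})\le P(Y\le a)\le e^aE[e^{-Y}]\le e^{a-m_jp/2}.
\end{equation}

\subsection{A slow wave is unlikely}

Set $\varepsilon=c_0/4$, $\beta=(\varepsilon/(8d))^d$ and
\begin{equation}\label{threshold}
a_j=\min\big\{\varepsilon m_j^{1-1/d},\ 16m_j^2/R^2\big\}.
\end{equation}
For $R/2<j\le R$, call wave $j$ \emph{slow} if $1\le m_j\le\beta R^d$ and $L_j\le a_j$. By \eqref{one}, this requires $a_j\ge1$. It also forces $a_j\le c_0j^{d-1}$, since $\beta\le2^{-d}$. So we may apply \eqref{binomial} with $a=a_j$.

The first term in \eqref{threshold} gives $a_j^{d/(d-1)}\le\varepsilon m_j$, that is, $m_jp\ge4a_j$. The second term, together with $d\ge3$, gives $m_jp\ge c_0m_ja_j^{-1/2}\ge c_0R/4$. Therefore
\begin{equation}\label{slow}
P(\text{wave $j$ is slow}\mid\text{earlier waves})\le e^{-c_0R/16}.
\end{equation}

\subsection{Many waves must be slow}

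Assume that $m_R\le\beta R^d$ and $m_1\ge1$. By \eqref{one}, $j\le m_j\le\beta R^d$ for all $j$. If a wave $j>R/2$ is not slow, then $L_j$ exceeds one of the two terms in \eqref{threshold}. Accordingly,
\[
m_j^{1/d}-m_{j-1}^{1/d}\ge\frac{L_j}{d\,m_j^{1-1/d}}>\frac\varepsilon d
\qquad\text{or}\qquad
\frac1{m_{j-1}}-\frac1{m_j}\ge\frac{L_j}{m_j^2}>\frac{16}{R^2}.
\]
Both differences are nonnegative for every $j$, and their sums over $R/2<j\le R$ telescope. The first sum is at most $m_R^{1/d}\le\varepsilon R/(8d)$, and the second is at most $1/m_{R/2}\le2/R$. So each alternative occurs at most $R/8$ times, and at least $R/4$ of the $R/2$ waves are slow.

There are at most $2^{R/2}$ choices for the set of slow waves. By \eqref{slow} and successive conditioning,
\[
P(m_R\le\beta R^d,\ m_1\ge1)\le2^{R/2}e^{-c_0R^2/64}\le Ce^{-cR^2}.\qquad\qed
\]

\section{The case $d=2$}\label{app-two}

This appendix is not needed for Proposition~\ref{main}. We show that for $d=2$ and $n\ge2$, the bound \eqref{tail} holds with $k^2/\log n$ in place of $k^2$. Then \eqref{as} holds with $\log n$ in place of $\sqrt{\log n}$.

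Let $-g$ now be the potential kernel. Then \eqref{stopping} remains true, and \eqref{green} becomes $g(x)=\kappa-\frac2\pi\log\|x\|+O(\|x\|^{-2})$ for a constant $\kappa$ \cite[Theorem~4.4.4]{LL}. The proof changes in four places.

\medskip\noindent\emph{Lemma~\ref{lem-decay}.}
We need a substitute for $G_U(x,y)\le g(x-y)$. For $u,y\ne w$, we have \cite[Section~4.6]{LL}
\[
K(u,y):=G_{\Z^2\setminus\{w\}}(u,y)=g(u-y)-g(u-w)-g(y-w)=\frac2\pi\log\frac{\|u-w\|\,\|y-w\|}{1+\|u-y\|}+O(1).
\]
Suppose that $\B(w,t+1)$ misses $U$, with $t\ge1$, and let $u,y\in U$. Both $S(\tau)$ and $y$ are at distance at least $t$ from $w$, so $K(S(\tau),y)\ge\frac2\pi\log t-C$ by the triangle inequality. Hence
\begin{equation}\label{planar}
G_U(u,y)=K(u,y)-E_u[K(S(\tau),y)]\le\frac2\pi\log\frac{\|u-w\|\,\|y-w\|}{t(1+\|u-y\|)}+C.
\end{equation}
When $U$ is the complement of a ball, we restrict the lemma to $k=1$ and large $r$, which is the only case used. If $s\le C_1k$, construct $w$ as before but with $t=k$. Then \eqref{planar} gives
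\[
G_U(x,y)\le C+C\log\Big(1+\frac{k}{1+s}\Big)\le\frac{Ck}{1+s}.
\]
If $s>C_1k$, then \eqref{planar} gives $G_U(\cdot,y)\le C$ on $\partial W$, and we conclude with the barrier $\varphi(u)=\kappa-\frac2\pi\log(t-1)-g(u-w)$. In \eqref{h-bounds}, the first and third bounds become $h\le C\log n$ and $\sum_yh(y)^2\le Ck^2\log n$, for radii at most $Cn$.

\medskip\noindent\emph{Lemma~\ref{lem-mean}.}
Take $F(t)=r^2(\pi\kappa-2\log t)+t^2$, whose derivatives obey the same formulas. For $\|x\|\le br$ with $b$ small, use $\Gamma(x)-F(r)\ge r^2\big(2\log\frac r{1+\|x\|}-C\big)\ge r^2$.

\medskip\noindent\emph{Sections~\ref{sec-inner} and~\ref{sec-outer}.}
Take $\lambda=c/\log n$ with $c$ small, so that $\lambda h\le1/2$. In \eqref{hole} and \eqref{few2}, the terms quadratic in $\lambda$ gain a factor $\log n$. The resulting bounds are $Ce^{-ck^2/\log n}$ and $e^{-cR^2/\log n}$.

\medskip\noindent\emph{Lemma~\ref{lem-tentacle}.}
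Replace the second term in \eqref{threshold} by $16m_j(\log R)/R$. If $L_j$ exceeds it, then $\log m_j-\log m_{j-1}>16(\log R)/R$. This occurs at most $R/8$ times, because $\log m_R\le2\log R$. For a slow wave, $m_jp=c_0m_j/a_j\ge c_0R/(16\log R)$. The lemma thus holds with the bound $Ce^{-cR^2/\log R}$, which suffices since $R\le n$.

\end{document}
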